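\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\val}{\mathrm{val}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\g}{\mathrm{Gal}(\Qpbar/\Qp)}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\bmax}{\mathbf{B}_{\mathrm{max}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\Vbar}{\overline{V}_{k,a_p}}
\newcommand{\Nbar}{\overline{N}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem*{theo}{Theorem}
\newtheorem{lemm}{Lemma}[subsection]
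\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title[Crystalline representations of intermediate weight]
{A direct computation of the reduction of $2$-dimensional crystalline
representations of intermediate weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berger and Breuil on the reduction
modulo $p$ of the crystalline representations $V_{k,a_p}$, for
$p+2 \leq k \leq 2p-1$ and $0<\val(a_p) \leq 1$. All cases are read off
from one $2 \times 2$ matrix. Neither Wach modules nor the $p$-adic
Langlands correspondence are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $L$ of $\Qp$, with ring of integers
$\OO_L$, uniformizer $\pi$ and residue field $k_L$. Normalize the
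valuation by $\val(p)=1$. For $k \geq 2$ and $a_p \in \pi\OO_L$, let
$D_{k,a_p}=Le \oplus Lf$ be the filtered $\phi$-module with
\[ \phi(e)=p^{k-1}f, \qquad \phi(f)=-e+a_pf, \]
whose filtration jumps in degrees $0$ and $k-1$ and has $\Fil^{k-1}=Le$.
By \cite{CF}, it equals $D_{\mathrm{cris}}(V_{k,a_p}^*)$ for a crystalline
representation $V_{k,a_p}$ of $\g$. We are interested in the
semisimplification $\Vbar$ of the reduction modulo $\pi$ of a stable
lattice in $V_{k,a_p}$.

Write $\omega$ for the cyclotomic character modulo $p$, and $\mu_\lambda$
for the unramified character with value $\lambda$ on a geometric Frobenius.
Let $\omega_2$ be a fundamental character of level $2$. If $p+1 \nmid s$,
then $\ind(\omega_2^s)$ denotes the irreducible representation of
determinant $\omega^s$ whose restriction to inertia is
$\omega_2^s \oplus \omega_2^{ps}$. Breuil conjectured the value of $\Vbar$
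for $k \leq 2p$ in \cite{Br}. In the range $p+2 \leq k \leq 2p-1$, the case
$\val(a_p)>1$ was settled in \cite{BLZ}. The remaining cases make up the
main theorem of Berger and Breuil \cite{BB}, which we reprove here.

\begin{theo}
Suppose that $p+2 \leq k \leq 2p-1$.
\begin{enumerate}
\item Let $k=p+2$.
\begin{enumerate}
\item If $0<\val(a_p)<1$, then $\Vbar=\ind(\omega_2^2)$.
\item If $\val(a_p)=1$, then
$\Vbar=\omega\mu_\lambda \oplus \omega\mu_{\lambda^{-1}}$, where
$\lambda^2-\overline{a_p/p}\,\lambda+1=0$.
\end{enumerate}
\item Let $k \geq p+3$.
\begin{enumerate}
\item If $0<\val(a_p)<1$, then $\Vbar=\ind(\omega_2^{k-p})$.
\item If $\val(a_p)=1$, then
$\Vbar=\omega^{k-2}\mu_\lambda \oplus \omega\mu_{\lambda^{-1}}$, where
$\lambda=(k-1)\,\overline{a_p/p}$.
\end{enumerate}
\end{enumerate}
\end{theo}

The proof in \cite{BB} uses Wach modules when $\val(a_p)=1$, and the
$p$-adic Langlands correspondence for $\mathrm{GL}_2(\Qp)$ when
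$\val(a_p)<1$. The usual route today is to compute the reduction of a
representation of $\mathrm{GL}_2(\Qp)$, as in \cite{Br,BG,BGR}, and then to
apply the compatibility of that correspondence with reduction modulo $p$
\cite{Be}. The proof below uses only the definition of $V_{k,a_p}$ and
basic properties of Fontaine's rings. We write down a basis of a
$\phi$-module containing $D_{k,a_p}$, in which the matrix of $\phi$ is
congruent modulo $p$ to
\[ \begin{pmatrix} bE^r & *\,E^r \\ 0 & a_p \end{pmatrix},
\qquad E=u+p, \quad r=k-1-p, \quad \val(b)=1-\val(a_p). \]
A successive approximation then yields a Kisin module, and $\Vbar$ is
reducible exactly when $b$ is a unit. Parts (b) of the theorem are
Corollary \ref{fin1}, and parts (a) are Corollary \ref{fin2}.

The strategy of making a Frobenius matrix integral by successive
approximation is that of Bergdall and Levin \cite{BL}, who treat large
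slopes; see also \cite{CL,BLL}. The closest work is that of Guzman
\cite{Gu}, who applies it over unramified extensions of $\Qp$, small slopes
included, in weights corresponding to $p+3 \leq k \leq 2p-3$. He relies on
Kisin's theory \cite{Ki} and on a chain of base changes which depends on the
slope, and he obtains the restriction of the reduction to inertia. Our ring
$S$ is the one used there, and Proposition \ref{descent} is a variant of the
descent theorem of \cite[\S 2.2]{Gu}. The new ingredient is the basis of
\S\ref{basis}, which works for all the weights and slopes of the theorem at
once and also gives the unramified characters. The shape to aim for, with
elementary divisors $u^r$ and $u^p$ modulo $\pi$, was suggested by the
constraints of Gee and Kisin, now part of \cite{BGK}; we do not use their
results.

\section{Background and notation}

From now on $0<\val(a_p) \leq 1$, and
\[ h=k-1=p+r \quad\text{with}\quad 1 \leq r \leq p-2. \]
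In particular $p$ is odd. We may enlarge $L$ whenever convenient. All
Frobenius maps are $\OO_L$-linear, and the columns of the matrix of $\phi$
give the images of the basis vectors.

\subsection{The rings $\Sig$ and $S$}

Let $\Sig=\OO_L[\![u]\!]$, with $\phi(u)=u^p$. Put $E=u+p$, so that
$\Sig=\OO_L[\![E]\!]$, and let
\[ S=\Big\{ s=\sum_{i \geq 0} s_i \frac{E^i}{p^{\lfloor i/p \rfloor}}
\ :\ s_i \in \OO_L \Big\} \subset L[\![E]\!]. \]
This is a $\pi$-adically complete local ring. Its maximal ideal $\nn$
consists of the $s$ whose constant term $s_0$ is divisible by $\pi$. The
element $c=\phi(E)/p=1+u^p/p$ lies in $S$, and $\phi$ extends to a ring
endomorphism of $S$ by
$\phi(s)=\sum s_i\,p^{i-\lfloor i/p \rfloor}c^i$.

\begin{lemm}\label{ring}
The following hold.
\begin{enumerate}
\item $c \equiv 1+E^p/p \bmod pS$. In particular $c \in S^\times$.
\item $\phi(s) \equiv s_0 \bmod pS$ for $s \in S$. In particular
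$\phi(\nn) \subset \pi S$.
\item $(E^{2p}/p)S \subset pS \subset \Sig+(E^{2p}/p)S$, and
$pS \cap \Sig=(p,u^p)\Sig$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $u^p=(E-p)^p \equiv E^p \bmod p^2\Sig$, which gives (1). The formula
for $\phi(s)$ gives (2). For (3), compare the coefficients of the powers of
$E$.
\end{proof}

\subsection{Kisin modules and representations of $G_\infty$}\label{kisin}

Let $R=\varprojlim_{x \mapsto x^p} \OO_{\mathbf{C}_p}$. This is a valuation
ring of characteristic $p$ with algebraically closed fraction field. Choose
$\varpi=(-p,(-p)^{1/p},\dots) \in R$, normalize the valuation $v$ of $R$ by
$v(\varpi)=1$, and let $G_\infty \subset \g$ be the stabilizer of $\varpi$.
The fixed field of $G_\infty$ is totally wildly ramified, so $G_\infty$
surjects onto the tame quotient of $\g$. Semisimple representations of $\g$
over $k_L$ factor through this quotient. They are therefore determined by
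their restrictions to $G_\infty$, which are again semisimple.

Put $W_L=\OO_L \otimes_{\Zp} W(R)$ and $R_L=W_L/\pi=k_L \otimes_{\Fp} R$.
We make $W_L$ a $\Sig$-algebra by $u \mapsto [\varpi]$. A \emph{Kisin
module} over $\Sig$, or over $k_L[\![u]\!]$, is a finite free module with a
semilinear map $\phi$ whose determinant is a unit times a power of $E$. To
Kisin modules $N$ over $\Sig$ and $\Nbar$ over $k_L[\![u]\!]$ we attach the
representations
\[ T(N)=\Hom_{\Sig,\phi}(N,W_L), \qquad
T(\Nbar)=\Hom_{\Sig,\phi}(\Nbar,R_L) \]
of $G_\infty$. The next lemma is due to Fontaine \cite{Fo}; we recall its
proof.

\begin{lemm}\label{fontaine}
Let $N$ and $\Nbar$ be as above, of rank $d$.
\begin{enumerate}
\item $T(\Nbar)$ has dimension $d$ over $k_L$.
\item $T(N)$ is free of rank $d$ over $\OO_L$, and $T(N)/\pi=T(N/\pi)$.
\item If $\Nbar=k_L[\![u]\!]\,m$ and $\phi(m)=\lambda^{-1}u^rm$ with
$\lambda \in k_L^\times$, then $T(\Nbar)=\omega^r\mu_\lambda$.
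\end{enumerate}
\end{lemm}

\begin{proof}
If $P$ is the matrix of $\phi$, then $T(\Nbar)$ is the kernel of
$x \mapsto \phi(x)-xP$ on $R_L^d$. A basis of $k_L$ over $\Fp$ identifies
$R_L^d$ with $R^n$, where $n=d\,[k_L:\Fp]$, and this map with
$x \mapsto (x_i^p)_i-xQ$, where $\det Q \neq 0$. For $y \in R^n$, the
equations $(x_i^p)_i-xQ=y$ define an $R$-algebra which is free of rank $p^n$
and is \'etale over the fraction field of $R$. They therefore have exactly
$p^n$ solutions in $R^n$. Taking $y=0$ gives (1).

It also follows that the map $x \mapsto \phi(x)-xP$ on $W_L^d$ attached to
$N$ is surjective modulo $\pi$, hence surjective. The snake lemma gives
$T(N)/\pi=T(N/\pi)$. As $T(N)$ is torsion-free and $\pi$-adically separated,
we get (2).

In (3), a generator is given by $m \mapsto x_0\,\varpi^{r/(p-1)}$, where
$0 \neq x_0 \in k_L \otimes_{\Fp} \Fpbar$ and $\phi(x_0)=\lambda^{-1}x_0$.
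The group $G_\infty$ acts on $x_0$ by $\mu_\lambda$. It acts on
$\varpi^{1/(p-1)}$ as it does on $(-p)^{1/(p-1)}$, that is, by $\omega$.
\end{proof}

\subsection{Crystalline periods}\label{periods}

The definition of $V_{k,a_p}$ amounts to
\[ V_{k,a_p}=\Hom_{L,\phi,\Fil}(D_{k,a_p},\,L \otimes_{\Qp} \bcris). \]
On $\det D_{k,a_p}$ we have $\phi=p^h$ and the filtration jumps in degree
$h$, so $\det \Vbar=\omega^h$.

Let $\bmax^+$ be the ring obtained by completing $W(R)[E/p]$ $p$-adically
and inverting $p$. It is a subring of $\mathbf{B}_{\mathrm{dR}}^+$, equipped
with a Frobenius such that
$\phi(\bmax^+) \subset \bcris^+ \subset \bmax^+$ \cite[\S III.2]{Co}, and
$E=[\varpi]+p$ is a nonzero element of $\Fil^1$. An element of $S$ is a
power series in $E/p$ whose coefficients tend to $0$. Hence
$\Sig \to W_L$ extends to a ring homomorphism
$S[1/p] \to L \otimes_{\Qp} \bmax^+$, which commutes with $\phi$ and whose
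image is fixed by $G_\infty$.

\section{Construction of the Kisin module}

Inside $S[1/pE] \otimes_L D_{k,a_p}$, consider the module
\[ M=S[1/p]\,\frac{e}{E^h} \oplus S[1/p]\,f. \]
It contains $D_{k,a_p}$, and it is stable under $\phi$ because
$\phi(e/E^h)=c^{-h}f$. In this section we find a Kisin module inside $M$ and
check that it computes $\Vbar$.

\subsection{A basis of $M$}\label{basis}

Since $\val(ha_p/p)=\val(a_p)-1 \leq 0$, the Newton polygon shows that
\begin{equation}\label{quad}
X^2-\frac{ha_p}{p}\,X+rp^{r-1}
\end{equation}
has a root of valuation $\val(a_p)-1$. Let $b$ be the inverse of such a
root, which we may assume lies in $L$. Then $\val(b)=1-\val(a_p) \geq 0$, so
the polynomial
\[ F(X)=\frac{a_pb}{p}\,X^h-p^{r-1}b^2X^r \]
has coefficients in $\OO_L$. The choice of $b$ says that $F'(1)=1$. Set
\[ \eta=\frac{F(c)-F(1)}{c-1} \in \OO_L[c]. \]
The constant term of $c$ is $1$ modulo $p$, so that of $\eta$ is
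$F'(1)=1$ modulo $p$. Thus $\eta \in S^\times$, and
$\phi(c) \equiv \phi(\eta) \equiv 1 \bmod pS$ by Lemma \ref{ring}(2). We
define a basis of $M$ by
\[ z=\frac{e}{\eta E^h}, \qquad w=\frac{f-bc^hE^rz}{p}. \]

\begin{prop}\label{matrix}
The matrix $P$ of $\phi$ in the basis $(z,w)$ has entries in $S$. Moreover
$\det P \in E^hS^\times$, and
\[ P \equiv \begin{pmatrix} bE^r & F(1)E^r \\ 0 & a_p \end{pmatrix}
\bmod pS. \]
\end{prop}

\begin{proof}
We have $e=\eta E^hz$ and $f=bc^hE^rz+pw$. First,
\begin{equation}\label{phiz}
\phi(z)=\frac{f}{\phi(\eta)c^h}=\frac{bE^rz+pc^{-h}w}{\phi(\eta)},
\end{equation}
which gives the first column. Next,
\[ p\,\phi(w)=a_pf-e-b\,\phi(c)^h(pc)^r\phi(z)=a'f-e,
\quad\text{where}\quad
a'=a_p-p^rb\,c^{r-h}\,\frac{\phi(c)^h}{\phi(\eta)}. \]
Substituting for $e$ and $f$, we get
\begin{equation}\label{phiw}
\phi(w)=\Big(\frac{a'bc^h}{p}-\eta\,\frac{E^p}{p}\Big)E^rz+a'w.
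\end{equation}
Modulo $pS$ we have $a' \equiv a_p$, and
\begin{align*}
\frac{a'bc^h}{p}
&=\frac{a_pb}{p}\,c^h-p^{r-1}b^2c^r\,\frac{\phi(c)^h}{\phi(\eta)}
\equiv F(c), \\
\eta\,\frac{E^p}{p} &\equiv \eta\,(c-1)=F(c)-F(1).
\end{align*}
This gives the second column. Finally, $\phi$ has determinant $c^{-h}E^h$ in
the basis $(e/E^h,f)$, and the change of basis has determinant $1/(p\eta)$.
Hence $\det P=c^{-h}E^h\eta/\phi(\eta)$.
\end{proof}

\subsection{Descent from $S$ to $\Sig$}

\begin{prop}\label{descent}
There is a basis of $M$ in which the matrix $P'$ of $\phi$ satisfies
\[ P' \in \Mat_2(\Sig), \qquad \det P' \in E^h\Sig^\times, \qquad
P' \equiv P \bmod pS. \]
\end{prop}

\begin{proof}
Suppose that in some basis the matrix $P_n$ of $\phi$ satisfies
\begin{equation}\label{hyp}
P_n \in \Mat_2(\Sig+\pi^npS), \qquad \det P_n \in E^hS^\times, \qquad
P_n \equiv P \bmod pS.
\end{equation}
By Proposition \ref{matrix}, this holds for $P_0=P$. By Lemma \ref{ring}(3),
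we can write
\[ P_n=A_n+\pi^n\,\frac{E^{2p}}{p}\,B_n, \qquad
A_n \in \Mat_2(\Sig), \quad B_n \in \Mat_2(S). \]
The series $\det A_n \in \OO_L[\![E]\!]$ agrees with $\det P_n$ in degrees
$<2p$. As $h<2p$, it lies in $E^h\Sig^\times$. The matrix
\[ C_n=A_nP_n^{-1}=\Id-\pi^n\,\frac{E^{2p-h}}{p}\,B_n \cdot E^hP_n^{-1} \]
therefore has determinant in $S^\times$, and belongs to
$\mathrm{GL}_2(S[1/p])$.

Since $r \geq 1$ and $\val(a_p)>0$, the entries of $P$ lie in $\nn$. So do
those of $P_n$, and those of $E^hP_n^{-1}$, which is a unit times the
adjugate of $P_n$. Thus $\phi(E^hP_n^{-1}) \in \pi\Mat_2(S)$. Since
$h \leq 2p-2$, we also have $\phi(E^{2p-h}/p) \in pS$. Therefore
\[ \phi(C_n) \in \Id+\pi^{n+1}p\,\Mat_2(S). \]
Changing the basis by $C_n^{-1}$ replaces $P_n$ with
\[ P_{n+1}=C_nP_n\phi(C_n)^{-1}=A_n\phi(C_n)^{-1}
\equiv A_n \bmod \pi^{n+1}pS, \]
which satisfies \eqref{hyp} at step $n+1$.

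As $C_n \in \Id+\pi^np^{-1}\Mat_2(S)$, the product
$C_0^{-1}C_1^{-1}\cdots$ converges in $\mathrm{GL}_2(S[1/p])$. In the limit
basis, the matrix of $\phi$ is $P'=\lim P_n=\lim A_n$. It has the required
properties because $\Sig$, $E^h\Sig^\times$ and $pS$ are closed in $S$.
\end{proof}

\subsection{Comparison with $V_{k,a_p}$}

Let $N$ be the Kisin module spanned over $\Sig$ by the basis of Proposition
\ref{descent}, and let $\Nbar=N/\pi$. The following argument is a standard
one; compare \cite[\S 2.1]{Ki}.

\begin{prop}\label{compare}
The restriction of $\Vbar$ to $G_\infty$ is the semisimplification of
$T(\Nbar)$.
\end{prop}

\begin{proof}
By \S\ref{periods}, any $\tau \in T(N)$ extends to an $S[1/p]$-linear and
$\phi$-equivariant map from $M=S[1/p] \otimes_\Sig N$ to
$L \otimes \bmax^+$. As $D_{k,a_p}=\phi(D_{k,a_p})$, this map sends
$D_{k,a_p}$ into $L \otimes \bcris^+$. It respects the filtrations, since
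$\tau(e)=E^h\tau(e/E^h) \in \Fil^h$. Restriction to $D_{k,a_p}$ thus defines
an $\OO_L$-linear and $G_\infty$-equivariant map $T(N) \to V_{k,a_p}$. It is
injective because $E$ is not a zero divisor in $L \otimes \bmax^+$. By Lemma
\ref{fontaine}(2), its image is a $G_\infty$-stable lattice with reduction
$T(\Nbar)$, and we conclude by the Brauer--Nesbitt theorem.
\end{proof}

\section{Computation of the reduction}

Recall that $pS \cap \Sig=(p,u^p)\Sig$. By Propositions \ref{matrix} and
\ref{descent}, the module $\Nbar$ has a basis $(m_1,m_2)$ such that
\begin{equation}\label{modp}
\phi(m_1)=u^r\alpha\,m_1+u^p\gamma\,m_2, \qquad
\phi(m_2)=u^r\beta\,m_1+u^p\delta\,m_2,
\end{equation}
where $\alpha,\beta,\gamma,\delta \in k_L[\![u]\!]$ satisfy
\[ \alpha \equiv \overline{b} \bmod u^{p-r}, \qquad
\alpha\delta-\beta\gamma \in k_L[\![u]\!]^\times. \]

\subsection{The case $\val(a_p)=1$}

Here $b$ is a unit, and we put $\lambda=1/\overline{b}$.

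\begin{prop}\label{line}
The character $\omega^r\mu_\lambda$ is a quotient of $T(\Nbar)$.
\end{prop}

\begin{proof}
Since $\alpha$ is a unit, the map
\[ t \longmapsto
u^{p-r}\,\frac{\gamma+\delta\phi(t)}{\alpha+\beta\phi(t)} \]
is a $u$-adic contraction of $u\,k_L[\![u]\!]$. Let $t$ be its fixed point
and let $m=m_1+tm_2$. By \eqref{modp},
\[ \phi(m)=u^r(\alpha+\beta\phi(t))\,m=\lambda^{-1}u^rg\,m
\quad\text{with}\quad g \in 1+u\,k_L[\![u]\!]. \]
After multiplying $m$ by $\prod_{n \geq 0}\phi^n(g)$, we have
$\phi(m)=\lambda^{-1}u^rm$. The line $\Nbar_1=k_L[\![u]\!]\,m$ and the
quotient $\Nbar/\Nbar_1$ are Kisin modules of rank $1$. By Lemma
\ref{fontaine}, the restriction map
$T(\Nbar) \to T(\Nbar_1)=\omega^r\mu_\lambda$ has a kernel
$T(\Nbar/\Nbar_1)$ of dimension $1$, so it is surjective.
\end{proof}

\begin{coro}\label{fin1}
If $\val(a_p)=1$, then
$\Vbar=\omega^{k-2}\mu_\lambda \oplus \omega\mu_{\lambda^{-1}}$. Here
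$\lambda^2-\overline{a_p/p}\,\lambda+1=0$ if $k=p+2$, and
$\lambda=(k-1)\,\overline{a_p/p}$ if $k \geq p+3$.
\end{coro}

\begin{proof}
By Propositions \ref{compare} and \ref{line} and the first paragraph of
\S\ref{kisin}, one constituent of $\Vbar$ is
$\omega^r\mu_\lambda=\omega^{k-2}\mu_\lambda$. The other is determined by
$\det\Vbar=\omega^{k-1}$. By construction, $\lambda$ is a nonzero root of
the reduction of \eqref{quad}. This reduction is
$X^2-\overline{a_p/p}\,X+1$ if $r=1$, and
$X\big(X-(k-1)\,\overline{a_p/p}\big)$ if $r \geq 2$.
\end{proof}

For $k=p+2$ we have $\omega^{k-2}=\omega$, and the two roots $\lambda$ and
$\lambda^{-1}$ give the same representation.

\subsection{The case $0<\val(a_p)<1$}

Here $\overline{b}=0$, so $u^p$ divides $u^r\alpha$, and $\beta$ and
$\gamma$ are units. Following Serre \cite[\S 1]{Se}, we read off the action
of inertia from a valuation. For $x \in R_L=k_L \otimes_{\Fp} R$, let $v(x)$
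be the smallest valuation of the coordinates of $x$ in a basis of $k_L$ over
$\Fp$. Then $v(\phi(x))=p\,v(x)$ and $v(ux)=1+v(x)$, and multiplication by a
unit of $k_L[\![u]\!]$ preserves $v$.

\begin{prop}\label{valuation}
If $\tau \in T(\Nbar)$ is nonzero, then $v(\tau(m_2))=p(r+1)/(p^2-1)$.
\end{prop}

\begin{proof}
The elements $x=\tau(m_1)$ and $y=\tau(m_2)$ satisfy
\[ \phi(x)=u^r\alpha x+u^p\gamma y, \qquad
\phi(y)=u^r\beta x+u^p\delta y. \]
Suppose that $v(x) \leq v(y)$, so that $x \neq 0$. The two equations then
give
\[ p+v(x) \leq p\,v(x) \leq p\,v(y)=r+v(x), \]
contradicting $r<p$. Hence $v(x)>v(y)$, and the first equation gives
$v(x)=1+v(y)/p$. The second shows that $v(y)>0$, so that
$r+v(x)=r+1+v(y)/p<p+v(y)$. It therefore gives $p\,v(y)=r+1+v(y)/p$, which
is the claim.
\end{proof}

\begin{coro}\label{fin2}
If $0<\val(a_p)<1$, then $\Vbar=\ind(\omega_2^{k-p})$.
\end{coro}

\begin{proof}
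Let $\nu=p(r+1)/(p^2-1)$. The quotient $R_{v \geq \nu}/R_{v>\nu}$ is the
$\Fpbar$-line spanned by $(\varpi^{1/(p^2-1)})^{p(r+1)}$, and the inertia
subgroup of $G_\infty$ acts on it by $\omega_2^{p(r+1)}$. By Proposition
\ref{valuation}, the map $\tau \mapsto \tau(m_2)$ induces a $k_L$-linear and
equivariant injection
\[ T(\Nbar) \hookrightarrow
k_L \otimes_{\Fp} (R_{v \geq \nu}/R_{v>\nu}). \]
By Proposition \ref{compare}, every character of inertia in
$\Fpbar \otimes_{k_L} \Vbar$ is thus one of the two conjugates
$\omega_2^{r+1}$ and $\omega_2^{p(r+1)}$. These are distinct because
$p+1 \nmid r+1$, and conjugation by a Frobenius element exchanges them. So
both occur, and $\Vbar$ is absolutely irreducible. Its determinant is
$\omega^h=\omega^{r+1}$. Hence $\Vbar=\ind(\omega_2^{r+1})$, and
$r+1=k-p$.
\end{proof}

This completes the proof of the theorem.

\begin{rema}
For odd $p$, the same basis also recovers the formulas of Corollaries
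\ref{fin1} and \ref{fin2} in weight $k=2p$, where $r=p-1 \geq 2$. Indeed,
the inequality $h \leq 2p-2$ was needed only to estimate $\phi(C_n)$;
elsewhere $h<2p$ suffices. Let $Y=E^p/p$ and $I=S \cap E^2L[\![E]\!]$. Then
\[ \phi(I) \subset p^2S \quad\text{and}\quad
J:=(p^2,\,pE^2,\,pY^3)S \subset \Sig+(E^{2p}/p)I. \]
We have $c^{-h} \equiv (1+Y)^{1-2p} \equiv 1+Y$ modulo $(p,Y^3)S$, so
\eqref{phiz} and \eqref{phiw} show that $P \in \Mat_2(\Sig+J)$. We can
therefore take $B_0 \in \Mat_2(I)$. If $B_n \in \Mat_2(I)$, then
$\phi(C_n) \in \Id+\pi^{n+1}p^2\Mat_2(S)$, and we can take
$B_{n+1} \in \Mat_2(I)$. Proposition \ref{descent} follows as before.
\end{rema}

\begin{thebibliography}{BGK26}

\bibitem[BL22]{BL} \textsc{Bergdall, J; Levin, B:}
\textit{Reductions of some two-dimensional crystalline representations via
Kisin modules}, Int. Math. Res. Not. (2022); arXiv:1908.09036.

\bibitem[BLL23]{BLL} \textsc{Bergdall, J; Levin, B; Liu, T:}
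\textit{Reductions of $2$-dimensional semi-stable representations with large
$\mathcal{L}$-invariant}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[Ber10]{Be} \textsc{Berger, L:}
\textit{Repr\'esentations modulaires de $\mathrm{GL}_2(\Qp)$ et
repr\'esentations galoisiennes de dimension $2$},
Ast\'erisque 330 (2010), 263--279.

\bibitem[BB05]{BB} \textsc{Berger, L; Breuil, C:}
\textit{Sur la r\'eduction des repr\'esentations cristallines de dimension
$2$ en poids moyens}, arXiv:math/0504388.

\bibitem[BLZ04]{BLZ} \textsc{Berger, L; Li, H; Zhu, H:}
\textit{Construction of some families of $2$-dimensional crystalline
representations}, Math. Ann. 329 (2004), 365--377.

\bibitem[BGK26]{BGK} \textsc{Bhatt, B; Gee, T; Kisin, M:}
\textit{Reduction modulo $p$ of crystalline Galois representations via
$\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem[BGR18]{BGR} \textsc{Bhattacharya, S; Ghate, E; Rozensztajn, S:}
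\textit{Reductions of Galois representations of slope $1$},
J. Algebra 508 (2018); arXiv:1504.03838.

\bibitem[Bre03]{Br} \textsc{Breuil, C:}
\textit{Sur quelques repr\'esentations modulaires et $p$-adiques de
$\mathrm{GL}_2(\Qp)$ II}, J. Inst. Math. Jussieu 2 (2003), 23--58.

\bibitem[BG09]{BG} \textsc{Buzzard, K; Gee, T:}
\textit{Explicit reduction modulo $p$ of certain two-dimensional crystalline
representations}, Int. Math. Res. Not. (2009); arXiv:0804.1164.

\bibitem[CL09]{CL} \textsc{Caruso, X; Liu, T:}
\textit{Quasi-semi-stable representations},
Bull. Soc. Math. France 137 (2009); arXiv:0709.2118.

\bibitem[Col98]{Co} \textsc{Colmez, P:}
\textit{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps
local}, Ann. of Math. 148 (1998), 485--571.

\bibitem[CF00]{CF} \textsc{Colmez, P; Fontaine, J-M:}
\textit{Construction des repr\'esentations $p$-adiques semi-stables},
Invent. Math. 140 (2000), 1--43.

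\bibitem[Fon90]{Fo} \textsc{Fontaine, J-M:}
\textit{Repr\'esentations $p$-adiques des corps locaux I},
The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990,
249--309.

\bibitem[Guz24]{Gu} \textsc{Guzman, A:}
\textit{Reductions of crystalline representations for small weights},
arXiv:2410.01563.

\bibitem[Kis06]{Ki} \textsc{Kisin, M:}
\textit{Crystalline representations and $F$-crystals},
Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006,
459--496.

\bibitem[Ser72]{Se} \textsc{Serre, J-P:}
\textit{Propri\'et\'es galoisiennes des points d'ordre fini des courbes
elliptiques}, Invent. Math. 15 (1972), 259--331.

\end{thebibliography}

\end{document}
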